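# Monotone softening of the surface modes of the trapped unitary Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the surface oscillations of the unitary Fermi gas in a spherical harmonic trap, described by extended Thomas-Fermi (ETF) hydrodynamics. We prove that the frequency of the surface mode of any angular momentum $l\ge2$ decreases strictly with the number of atoms. The result holds for every atom number and every positive gradient coefficient, with no variational ansatz and no expansion. It follows from an exact formula for the derivative of the frequency, obtained by carrying the mode along the surfaces of constant density. As consequences, one surface frequency fixes uniquely the ratio of the two parameters of the functional, and the Landau critical rotation frequency decreases strictly with the number of atoms.

## I. Introduction

At unitarity and zero temperature, the chemical potential of a uniform Fermi gas is a fixed fraction $\xi$ of the Fermi energy [1]. The ETF functional [2] adds a von Weizsäcker term of weight $\lambda$, which describes the edge of a finite cloud. Salasnich, Ancilotto and Toigo [3] solved its hydrodynamic equations numerically in a trap of frequency $\omega$. They found that the quadrupole and octupole frequencies vary with the atom number $N$, and reach the Thomas-Fermi values $\sqrt l\,\omega$ only for large $N$.

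Later work gave an approximate Gaussian formula for $l=2$ [4] and treated anisotropic traps [5]. Effective field theory organizes the gradient and edge corrections at large $N$ [6]. For the related Gross-Pitaevskii equation there are sum-rule upper bounds [7,8] and rigorous results on the Thomas-Fermi limit [9]. None of these methods compares the exact frequencies at two arbitrary values of $N$, and we know of no earlier proof that they are ordered.

In this paper we prove that the lowest ETF frequency $\Omega_l$ of angular momentum $l$ satisfies
$$
\frac{\partial\Omega_l}{\partial N}<0\qquad\text{for all } l\ge2 \text{ and all } N,\xi,\lambda>0. \tag{1}
$$
As $N$ runs from $0$ to $\infty$, $\Omega_l$ takes each value between $l\omega$ and $\sqrt l\,\omega$ exactly once.

## II. Extended hydrodynamics and surface modes

The density $n_{\rm at}$ and the irrotational velocity $\mathbf v$ obey [3]
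$$
\partial_tn_{\rm at}+\nabla\cdot(n_{\rm at}\mathbf v)=0,
$$
$$
m\,\partial_t\mathbf v+\nabla\Big[-\frac{\lambda\hbar^2}{2m}\frac{\nabla^2\sqrt{n_{\rm at}}}{\sqrt{n_{\rm at}}}+\frac{\xi\hbar^2}{2m}(3\pi^2n_{\rm at})^{2/3}+\frac m2(\omega^2r^2+v^2)\Big]=0 .
$$
We measure frequencies in units of $\omega$ and lengths in units of $(\sqrt\lambda\,\hbar/m\omega)^{1/2}$. The rescaled ground-state density $n=u^2$ then satisfies
$$
-\tfrac12\nabla^2u+\tfrac12r^2u+wu=\mu u,\qquad w=u^{4/3},\qquad \int u^2d^3r=3\pi^2\Big(\frac{\xi}{2\lambda}\Big)^{3/2}N. \tag{2}
$$
In the sector of angular momentum $l$, the radial amplitudes $f$ of $\delta\sqrt n$ and $g/u$ of the velocity potential obey
$$
L_-g=\Omega f,\qquad L_+f=\Omega g,\qquad L_-=-\tfrac12\nabla^2+\tfrac12r^2+w-\mu,\qquad L_+=L_-+\tfrac43w. \tag{3}
$$

We use three standard facts.

- The energy is strictly convex in $n$, so the ground state is unique, positive, radial and smooth [10]. Hence $L_-\ge0$ and $L_+>0$. The implicit function theorem gives $\partial_\mu u=L_+^{-1}u$. Thus $dN/d\mu>0$, with $\mu$ running from $3/2$ to $\infty$.
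- For $l\ge1$, the operators $L_\pm^{-1}$ are compact and have positive kernels. The same holds for $L_+^{-1}$ at $l=0$. By the Perron-Frobenius theorem the lowest frequency $\Omega=\Omega_l$ is simple, hence differentiable in $\mu$, and $f,g>0$.
- At large $r$ the equations reduce to those of the harmonic oscillator. The functions $u,\partial_\mu u,f,g$ and their derivatives decay as $e^{-r^2/2}$ up to powers of $r$. All boundary terms at infinity below therefore vanish.

From now on $s=r^2/2$, and a prime denotes $d/ds$. We set $b=l+\frac32$ and $c=l-1$. In the sector $l$, the operator $\frac12\nabla^2$ maps $r^lA(s)$ to $r^l(sA''+bA')$. We also define
$$
y=-\frac{u'}u,\qquad W=\frac{u''}u=y^2-y',\qquad P=-w'=\tfrac43yw,\qquad \rho=\frac{y'}y .
$$
Both $y$ and $W$ tend to $1$ at infinity. Equation (2) becomes
$$
s(1-W)+w+\tfrac32y=\mu . \tag{4}
$$
Equation (2) and its derivative give, for every $l\ge0$,
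$$
L_-(r^lu)=ly\,r^lu,\qquad L_+(r^luy)=(1+cW)\,r^lu . \tag{5}
$$
For $l=1$, the second identity shows that $y>0$.

Many signs will be fixed by the following *flux rule*. Suppose that $F(0)\ge0$, that $F(\infty)=0$, and that $F'$ is a positive function times $G$. On a maximal interval where $F<0$, $F$ vanishes at both ends. So $G$ takes negative values arbitrarily near the left end, and positive values arbitrarily near the right end. Consequently, *$F\ge0$ everywhere if $G$ cannot pass from negative to positive values while $F<0$.*

## III. Bounds on the density profile

Differentiating Eq. (4) gives two equivalent equations,
$$
sW'=1-y^2+\tfrac52y'-P, \tag{6}
$$
$$
sy''+(\tfrac52-2sy)y'=P+y^2-1. \tag{7}
$$
One more derivative gives
$$
sW''+\tfrac72W'=3yy'-P',\qquad P'=P(\rho-\tfrac43y)=-\tfrac43w(W+\tfrac13y^2). \tag{8}
$$

By Eq. (7), the flux rule applies with $F=s^{5/2}ny'$ and $G=\frac43wy+y^2-1$, which decreases while $y'<0$. Hence $y'\ge0$ and $y\le1$.

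By Eq. (8), $s^{7/2}W'$ increases strictly wherever $W\ge0$. There is therefore an $s_0\ge0$ such that
$$
W<0\ \text{ on }[0,s_0),\qquad 0<W<1\ \text{ and }\ W'>0\ \text{ on }(s_0,\infty). \tag{9}
$$

The main difficulty is that $W$ may decrease on $[0,s_0)$. Put
$$
\epsilon=\max\{0,\sup(-W')\},\qquad \bar\rho=\max\rho .
$$
We now show that
$$
\mu<3:\qquad \epsilon=0,\quad P<2; \tag{10}
$$
$$
\mu\ge3:\qquad y'<\tfrac16,\quad \bar\rho^2<\tfrac14,\quad \mu\bar\rho^3<\bar\rho^2+\tfrac15,\quad \epsilon\le0.51\,\bar\rho^3,\quad P<\tfrac{11}8 . \tag{11}
$$
At a maximum of a smooth function $A$ on $[0,\infty)$ one has $sA'=0$ and $sA''+CA'\le0$, for any coefficient $C$ that is positive at $s=0$. This lets us treat interior maxima and the origin together. With $\Theta=syy'$, Eq. (4) reads, wherever $y'>0$,
$$
\mu y=\Theta\,\frac{1-y^2+y'}{y'}+\tfrac34P+\tfrac32y^2 . \tag{12}
$$

**(i) If $\epsilon>0$, then $\mu>3$.** At the minimum of $W'$, Eq. (8) gives
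$$
P'=\tfrac72\epsilon+3yy'>0 . \tag{13}
$$
Thus $y'>\frac43y^2$ at this point, and Eq. (6) gives $P>1+\frac73y^2$. By Eq. (4),
$$
\mu\ge\frac{3P}{4y}+\frac32y>\frac3{4y}+\frac{13}4y\ge\frac{\sqrt{39}}2>3 .
$$

**(ii) The maximum $M$ of $y'$.** At this maximum, Eq. (7) and its derivative give
$$
P=1-y^2+\tfrac52M-2\Theta,\qquad (4y^2+2\Theta+P)M\le\tfrac43Py^2 .
$$
Eliminating $P$, we get
$$
0\le2\Theta\le1+\frac M4-y^2-\frac{3M(1+5M/2)}{4y^2}. \tag{14}
$$
This requires $3M(1+5M/2)\le(1+M/4)^2$, so $M<1/4$. Step (i) and Eq. (6) now prove Eq. (10).

Suppose that $M=\frac16+t$ with $t\ge0$. Since $y\le1$, Eq. (14) implies
$$
2\Theta+\tfrac98t\le\Delta\equiv\tfrac{25}{24}-y^2-\frac{17}{96y^2}.
$$
In particular $\Delta\ge0$, which forces $y^2>1/6$. Equation (12) then gives
$$
\mu y=\Theta\Big(\frac{1-y^2}M-\frac12\Big)+\frac{15}8t+\frac{17}{16}+\frac34y^2\le\frac94\Delta+\frac{17}{16}+\frac34y^2=\frac{109}{32}-\frac32y^2-\frac{51}{128y^2}.
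$$
The function $3y+\frac32y^2+51/(128y^2)$ is convex. Its tangent at $y=5/9$ has positive slope and intercept $3.4098\ldots>109/32$. Hence $\mu<3$. It follows that $M<1/6$ when $\mu\ge3$, which we assume for the rest of this section.

**(iii) The maximum of $\rho$.** At this point write $x=y'$ and $R=y'/y^2$, so that $\bar\rho^2=Rx$. Dividing Eq. (7) by $y$ gives
$$
s(\rho'+\rho^2)+(\tfrac52-2sy)\rho=\tfrac43w+y-1/y .
$$
This equation and its derivative yield
$$
P=1-y^2+\tfrac52x+(R-2)\Theta,\qquad R(1+3y^2+2\Theta-x)\le\tfrac43P .
$$
Eliminating $P$, we get
$$
0\le(8+2R)\Theta\le4-3R+x(3R+1-4/R). \tag{15}
$$
Since $x<1/6$, the right side is negative for $R\ge3/2$. Hence $R<3/2$ and $\bar\rho^2<1/4$.

Multiplying Eq. (12) by $\bar\rho^3/y=R^2x$ gives
$$
\mu\bar\rho^3-\bar\rho^2=R^2\Theta\Big[1+x\Big(\frac{3R}4-\frac12-\frac1R\Big)\Big]+\frac{xR(3R-4)}4+\frac{x^2R(15R+6)}8 .
$$
The square bracket is less than $1$. Bounding $8\Theta$ by Eq. (15), we obtain
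$$
\mu\bar\rho^3-\bar\rho^2\le\frac R8\big[R(4-3R)+x(3R^2+7R-12)+x^2(15R+6)\big].
$$
The right side is convex in $x$, so it suffices to check the endpoints. At $x=0$ it is at most $32/243$. At $x=1/6$ it equals $R(-30R^2+67R-22)/96$, whose maximum over $R>0$, at $R\simeq1.301$, is below $0.196$. Both values are less than $1/5$.

**(iv) The bound on $\epsilon$.** Assume $\epsilon>0$ and return to the minimum of $W'$. There $y''=2yy'+\epsilon$, and the derivative of Eq. (8) gives
$$
0\le3y'^2+3y(2yy'+\epsilon)+\tfrac43yP'-\tfrac43w\epsilon+\tfrac23Py' .
$$
We add $2y(P'-\frac72\epsilon-3yy')$, which is zero by Eq. (13), and multiply by $y$:
$$
(P+4y^2)\epsilon\le Py^2(4\rho-\tfrac{40}9y)+3y^3\rho^2 .
$$
Maximizing over $y$ gives $y^2(4\rho-\frac{40}9y)\le\frac{12}{25}\rho^3$. Steps (i) and (ii) give $y<\frac34\rho$, $y^2<\frac18$ and $P>1$ at this point. Therefore
$$
\epsilon\le\frac{0.48\,P+2.25\,y^2}{P+4y^2}\,\bar\rho^3\le0.5075\,\bar\rho^3 .
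$$

**(v) The maximum of $P$.** At a zero of $P'$ we have $\rho=\frac43y$, $w=P/\rho$ and $W<0$. By Eq. (4) and step (iii),
$$
s+w<\mu,\qquad\text{and}\qquad s\bar\rho^3<\tfrac15\ \text{ if }P\ge1. \tag{16}
$$
Both inequalities also hold at $s=0$.

At an interior maximum of $P$ one has $y'=\frac43y^2$ and $y''\le\frac83yy'$. At a maximum at the origin one has $y'\le\frac43y^2$. In either case, if $P\ge1$, Eq. (7) gives
$$
P\le1+\tfrac74y'+\tfrac38s\rho^3<1+\tfrac7{24}+\tfrac3{40}<\tfrac{11}8 .
$$
This completes the proof of Eq. (11).

## IV. Motion of the surfaces of constant density

Choose $k=0$ if $\mu<3$, and $k=\frac43\bar\rho^3$ if $\mu\ge3$. Then $k\ge\epsilon$ and $k\mu<3/5$. Since $w\le w(0)<\mu$, we also have $kw<1$. Define
$$
X=\frac{\partial_\mu\ln u-3k/4}{y},\qquad Y=X-sX' . \tag{17}
$$
When $\mu$ changes by $d\mu$, the map $s\mapsto s+X\,d\mu$ carries the old density profile into the new one, up to a constant factor.

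In the sector $l=0$ we have $L_+(uyX)=(1-kw)u$. Thus $X>0$, and Eq. (5) gives
$$
(s^{3/2}ny^2X')'=s^{1/2}ny\,[(1-W)X-(1-kw)]. \tag{18}
$$
We claim that
$$
X'\ge0,\qquad Y\ge0 . \tag{19}
$$

For the first inequality, note that the derivative of $(1-kw)/(1-W)$ has the sign of $kP(1-W)+(1-kw)W'$. This is nonnegative where $W'\ge0$. Where $W'<0$, Eqs. (9) and (6) give $W<0$ and $P>1$, so it is at least $k-\epsilon\ge0$. Hence $G=X-(1-kw)/(1-W)$ decreases while $X'<0$, and the flux rule gives $X'\ge0$. Moreover, $X'$ does not vanish identically on $(s_0,\infty)$, because $(1-kw)/(1-W)$ is unbounded there.

For the second inequality, put $T=2s+w-\mu$. Equations (4) and (18) give
$$
(s^{3/2}ny^2Y)'=s^{3/2}ny(1-kw)\Big[1-\frac Xs\,\frac T{1-kw}\Big]. \tag{20}
$$
The derivative of $T/(1-kw)$ has the sign of $2-H$, where
$$
H=P(1-k\mu+2ks)+2kw,\qquad H'=(1-k\mu+2ks)P' .
$$
For $\mu<3$ we have $H=P<2$. For $\mu\ge3$, $H$ attains its maximum at the origin or at a zero of $P'$. At that point Eq. (16) gives
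$$
H\le1+k\mu+(P-1)(1-k\mu+2ks).
$$
This is less than $8/5$ if $P\le1$. If $P>1$, then $ks<4/15$, and
$$
H<\tfrac{11}8+\tfrac58k\mu+\tfrac34ks<\tfrac{39}{20}.
$$
Thus $T/(1-kw)$ always increases. While $Y<0$, the positive function $X/s$ also increases, so the bracket in Eq. (20) stays negative once it is negative. The flux rule gives $Y\ge0$.

For $\mu\ge3$ and $s_0>0$ we need two sharper bounds on $[0,s_0]$:
$$
X'\ge B\equiv\tfrac34(k-\epsilon),\qquad Y\le1+\sigma X',\qquad\text{where }\sigma=\tfrac32y(0). \tag{21}
$$
The proof of $X'\ge0$ remains valid with $k$ replaced by $\epsilon$. By Eq. (17), this shows that $X'\ge By'/y^2$. Since $y'\ge y^2$ on $[0,s_0]$, the first bound follows.

For the second bound, put $Z=Y-\sigma X'$. Equation (18) becomes
$$
\frac{sy}{s+\sigma}Z'+(1-W)Z+[T+\sigma(1-W)]X'=1-kw .
$$
We have $T(0)=-\sigma$ and $T'=2-P>0$, so the square bracket is nonnegative on $[0,s_0]$. At the maximum of $Z$ on this interval, $sZ'\ge0$. Hence $(1-W)Z\le1$ there, and so $Z\le1$.

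## V. Shape of the surface modes

Fix $l\ge2$ and write
$$
g=r^lu\chi,\qquad f=r^luy\psi,\qquad \nu=s^{b-1}ny,\qquad Q=s^bny^2\psi' .
$$
The functions $\chi$ and $\psi$ are smooth and positive. By Eq. (5), the mode equations (3) become
$$
(s^bn\chi')'=\nu(l\chi-\Omega\psi),\qquad Q'=\nu[(1+cW)\psi-\Omega\chi]. \tag{22}
$$
We first prove four inequalities:
$$
s\chi'\ge-\tfrac l2\chi,\qquad \Omega\chi'+ly^2\psi'\le0,\qquad \chi'\le0,\qquad s\psi'+(b-1)\psi\ge0 . \tag{23}
$$

*First inequality.* The functions $h=f/g$ and $\Phi=r^l\chi$ satisfy
$$
(s^{3/2}g^2h')'=s^{1/2}g^2\big[\tfrac43wh-\Omega(1-h^2)\big],\qquad (s^{3/2}n\Phi')'=s^{1/2}n\Phi\Big[\frac{l(l+1)}{4s}-\Omega h\Big].
$$
The first bracket decreases while $h'<0$, so the flux rule gives $h'\ge0$. The second bracket then decreases everywhere, so $\Phi'\ge0$, as required.

*Second inequality.* If a Schrödinger operator $L$ satisfies $L\varphi=V\varphi$ with $\varphi>0$, then $L\ge V$. Equation (5) therefore gives $L_-\ge ly$. It also gives $L_+\ge1/y$ in the sector $l=1$, and this becomes strict for $l\ge2$. By the Cauchy-Schwarz inequality,
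$$
\Omega^2\langle f,g\rangle^2=\langle g,L_-g\rangle\langle f,L_+f\rangle>l\langle f,g\rangle^2 ,
$$
so $\Omega^2>l$. Now $F=-s^bn(\Omega\chi'+ly^2\psi')$ obeys $F'=\nu\psi(\Omega^2-l-lcW)$. By Eq. (9), the last factor cannot pass from negative to positive values. Hence $F\ge0$.

*Third inequality.* While $\chi'>0$, the second inequality gives $\psi'<0$, so $\Omega\psi-l\chi$ decreases. The flux rule applies to $F=-s^bn\chi'$.

*Fourth inequality.* The function $F=ny^2[s\psi'+(b-1)\psi]$ obeys
$$
F'=ny\psi\,G,\qquad G=1-(l+2)W-\Omega\chi/\psi .
$$
While $F<0$, the first inequality gives $s[\ln(\chi/\psi)]'>(l+1)/2$. Hence
$$
sG'<-(l+2)sW'-\frac{l+1}2\,\frac{\Omega\chi}\psi .
$$
This is negative if $W'\ge0$. If $W'<0$, then $W<0$, so $\Omega\chi/\psi>1$ at any zero of $G$. Equations (6) and (11) also give
$$
-sW'<P-1<\frac38\le\frac{l+1}{2(l+2)} .
$$
Thus $G'<0$ at every zero of $G$ where $F<0$, and the flux rule gives $F\ge0$.

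It remains to control the set $S$ on which $z\equiv\psi'/\psi$ is positive. Let $s_1<s_2$ be the ends of a component of $S$. Then $-Q'=\nu\psi G$, where now $G=\Omega\chi/\psi-1-cW$.

By the flux rule, $G$ takes negative values arbitrarily near $s_1$ and positive values arbitrarily near $s_2$. But $\chi/\psi$ decreases on the component, so $W$ must be smaller at the latter points than at the former. By Eq. (9), this forces $s_2\le s_0$. It also shows that $S$ is empty if $\epsilon=0$, and in particular if $\mu<3$.

Since $G(s_2)\ge0$, on the component we have
$$
-G(s)\le c\,[W(s)-W(s_2)]\le c\,y'(s_2)<c/6 .
$$
The function $ny^2\psi=u'^2\psi$ increases there, and $y\ge y(0)$. Integrating $Q'$ from $s_1$ therefore gives $z\le c/[6b\,y(0)]$. Since $b\ge7/2$,
$$
\sigma z\le c/14\qquad\text{on }S. \tag{24}
$$

We also need an integral bound. Equations (22) and (23) give
$$
(Q'/\nu)'\ge(1+cW+ly^2)\psi'-c\epsilon\psi .
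$$
For $p=1,2$, using $\nu'/\nu=(b-1)/s-(y^2+W)/y$, we find
$$
s^p\Big[\frac{Q(Q'-cQ/s)}{s^p\nu}\Big]'=Q\Big[\Big(\frac{Q'}\nu\Big)'-c(y^2+W)\psi'\Big]+\frac1\nu\Big[Q'^2-(p+2c)\frac{QQ'}s+c(p+b)\frac{Q^2}{s^2}\Big].
$$
The last quadratic form has discriminant $p^2-10c<0$. On $S$ the right side is therefore at least $Q(\psi'-c\epsilon\psi)$.

We divide by $s^p$ and integrate over each component. The boundary terms vanish, including at $s=0$ because $b>p$. With $d\gamma=s^{b-2}ny^2\psi^2ds$, the result is
$$
\int_Ssz^2d\gamma\le c\epsilon\int_Ssz\,d\gamma,\qquad \int_Sz^2d\gamma\le c\epsilon\int_Sz\,d\gamma .
$$
The second inequality and the Cauchy-Schwarz inequality give $\int_Sz\,d\gamma\le c\epsilon\int_Sd\gamma$. Adding $b-1$ times this to the first, we obtain
$$
\int_Sz(sz+b-1)\,d\gamma\le c\epsilon\int_S(sz+b-1)\,d\gamma . \tag{25}
$$

## VI. Dependence of the frequencies on the number of atoms

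Up to a constant factor, the form $\langle g,L_-g\rangle+\langle f,L_+f\rangle-2\Omega\langle f,g\rangle$ equals
$$
\mathcal F=\int_0^\infty\Big\{s^bn\chi'^2+s^{b-2}ny^2K+\nu(l\chi^2+\psi^2-2\Omega\chi\psi)\Big\}ds, \tag{26}
$$
$$
K=s^2\psi'^2+cs\psi\psi'+\tfrac12c(b-1)\psi^2>0 .
$$
Here the term $c\nu W\psi^2$ has been integrated by parts, using $(ny^2)'=-2nyW$. At the mode, $\mathcal F$ vanishes and is stationary in $\chi$ and $\psi$. Its $\mu$-derivative at fixed $\Omega$ therefore equals $2(d\Omega/d\mu)\int\nu\chi\psi\,ds$, whatever first-order change we assign to $\chi$ and $\psi$.

We let these functions follow the surfaces of constant density, in the spirit of the level-set trial functions of Pólya and Szegő [11]. Put $\delta=\partial_\mu+X\partial_s$. Then $\delta(A')=(\delta A)'-X'A'$ and $\delta(ds)=X'ds$. By Eq. (17), $\delta\ln y=-X'$ and $\delta\ln n$ is a constant. That constant multiplies $\mathcal F=0$ and can be dropped. We choose
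$$
\delta\ln\chi=\delta\ln\psi=-\frac{(b-1)X}{2s}.
$$
This variation is singular at the origin. It is admissible because it has finite energy and all boundary terms there are $O(s^{b-2})$, with $b\ge7/2$.

With this choice the last term of Eq. (26), including $ds$, does not change. Using $(X/s)'=-Y/s^2$, we find that the first term changes by
$$
s^{b-2}n\,Y\chi'[s\chi'+(b-1)\chi].
$$
The second term changes by $s^{b-2}ny^2$ times
$$
-\Big(\frac Ys+2X'\Big)K+\frac Ys(2s\psi'+c\psi)\Big(s\psi'+\frac{b-1}2\psi\Big)=Y\psi'[s\psi'+(b-1)\psi]-2X'K .
$$
We thus obtain the exact formula
$$
2\frac{d\Omega}{d\mu}\int_0^\infty\!\nu\chi\psi\,ds=\int_0^\infty\! s^{b-2}nY\chi'[s\chi'+(b-1)\chi]\,ds+\int_0^\infty\! D\,d\gamma, \tag{27}
$$
$$
D=Yz(sz+b-1)-X'\big[2s^2z^2+2csz+c(b-1)\big].
$$

By Eqs. (19) and (23), the first integral on the right is nonpositive. Outside $S$, both terms of $D$ are nonpositive. The integral of $D$ outside $S$ is strictly negative, because $S\subset[0,s_0]$ and $X'$ is positive somewhere beyond $s_0$.

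If $S$ is not empty, then $\mu\ge3$. On $S$, Eqs. (21) and (24) give
$$
D\le[z+X'(\sigma z-c)](sz+b-1)\le\big(z-\tfrac{13}{14}cB\big)(sz+b-1).
$$
By Eq. (25),
$$
\int_SD\,d\gamma\le c\big(\epsilon-\tfrac{13}{14}B\big)\int_S(sz+b-1)\,d\gamma .
$$
This is negative, since Eq. (11) gives
$$
\tfrac{13}{14}B=\tfrac{13}{14}\big(\bar\rho^3-\tfrac34\epsilon\big)>0.57\,\bar\rho^3>\epsilon .
$$
Hence $d\Omega_l/d\mu<0$. Since $dN/d\mu>0$, this proves Eq. (1).

The two limiting frequencies are the familiar ones [7], and we verify them for completeness. Inserting $f=r^luy$ in $\Omega^2=\min_f\langle f,L_+f\rangle/\langle f,L_-^{-1}f\rangle$ gives the sum-rule bound [7,8]
$$
\Omega_l^2\le l+l(l-1)\langle y^2\rangle<l^2,
$$
where the average has weight $s^{b-2}n\,ds$. Dropping $w$ from $L_\pm$ gives $\Omega_l\ge l+\frac32-\mu$. Thus $\Omega_l\to l$ as $N\to0$.

As $\mu\to\infty$, Eqs. (4) and (11) show that $y=3P/(4w)\to0$ uniformly on bounded intervals. Hence $n/n(0)\to1$ on each such interval, and $\langle1/s\rangle\to0$. An integration by parts gives $\langle y^2\rangle\le\langle y\rangle=\frac12(b-2)\langle1/s\rangle$. Since $\Omega_l^2>l$, it follows that $\Omega_l\to\sqrt l$.

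Two consequences follow. First, by Eq. (2), $\Omega_l/\omega$ depends only on $N(\xi/\lambda)^{3/2}$. For given $N$ and $l\ge2$, every frequency in $(\sqrt l\,\omega,\,l\omega)$ therefore corresponds to exactly one ratio $\lambda/\xi$. This ratio is a differentiable, increasing function of the frequency. The Gaussian formula of Ref. [4] has this property for $l=2$; here it holds for the exact modes of every multipolarity.

Second, consider the Landau critical rotation frequency of the surface modes [8],
$$
\Omega_{\rm cr}=\min_{l\ge2}\frac{\Omega_l}l .
$$
The minimum is attained, because $\Omega_l/l$ is smaller than $\omega$ and tends to $\omega$ as $l\to\infty$. If $N_1<N_2$, applying Eq. (1) to the multipole that is critical at $N_1$ gives $\Omega_{\rm cr}(N_2)<\Omega_{\rm cr}(N_1)$.

## VII. Conclusions

We have shown that adding atoms always lowers the frequency of each surface mode with $l\ge2$ in the ETF theory of the unitary Fermi gas. The trend computed in Ref. [3] for two multipoles and a few values of $\lambda$ is thus an exact property of the theory, for all multipoles and all parameters.

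The result concerns the lowest mode of each angular momentum in a spherical trap. It applies to the ETF equations, which do not describe shell effects or pair breaking. The identity (27) does not depend on the equation of state, but the estimates of Sec. III use the unitary exponent. We have not proved the corresponding statement for the Gross-Pitaevskii equation.

## References

[1] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[2] L. Salasnich and F. Toigo, Phys. Rev. A **78**, 053626 (2008).

[3] L. Salasnich, F. Ancilotto, and F. Toigo, Laser Phys. Lett. **7**, 78 (2010); arXiv:0909.2344.

[4] F. Ancilotto, L. Salasnich, and F. Toigo, *Dispersive effects in the unitary Fermi gas*, arXiv:1210.2437.

[5] L. Salasnich *et al.*, *Collective modes in the anisotropic unitary Fermi gas and the inclusion of a backflow term*, arXiv:1308.5922.

[6] D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006); S. M. Kravec and S. Pal, JHEP **02** (2019) 008; S. Hellerman and I. Swanson, arXiv:2010.07967; A. Le Borgne, arXiv:2605.26336.

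[7] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).

[8] F. Dalfovo and S. Stringari, *Shape deformations and angular momentum transfer in trapped Bose-Einstein condensates*, arXiv:cond-mat/0009187.

[9] C. Gallo and D. Pelinovsky, *Eigenvalues of a nonlinear ground state in the Thomas-Fermi approximation*, arXiv:0806.3516.

[10] For the convexity argument see R. Benguria, H. Brezis, and E. H. Lieb, Commun. Math. Phys. **79**, 167 (1981), and E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[11] G. Pólya and G. Szegő, *Isoperimetric Inequalities in Mathematical Physics* (Princeton University Press, Princeton, 1951).
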